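# A short proof of the Ballico–Bernardi theorem on forms of low rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico and Bernardi proved that a form of degree $d$, rank $r$ and border rank $s$, with $s<r$ and $r+s\le 2d+1$, is a binary form plus a uniquely determined sum of powers. We give a short proof of the full scheme-theoretic statement. We write the two decompositions as linear functionals on a polynomial ring and subtract them. A one-paragraph induction shows that the difference is supported on a line, and the theorem follows. The proof uses no cohomology and quotes no result on interpolation or secant varieties. It needs no smoothability hypothesis and works in every characteristic.

## 1. The theorem and its known proofs

Let $K$ be an algebraically closed field, let $m,d\ge1$, and let $\nu_d:\mathbb P^m\to\mathbb P^N$ be the Veronese embedding. For a finite subscheme $Y\subset\mathbb P^m$, write $\langle Y\rangle\subset\mathbb P^N$ for the linear span of $\nu_d(Y)$. Unions, intersections and inclusions are scheme-theoretic.

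The *rank* of $P\in\mathbb P^N$ is the least size of a finite set $S$ with $P\in\langle S\rangle$. Its *border rank* is the least $s$ such that $P$ lies in the Zariski closure of the set of points of rank at most $s$.

**Theorem.** *Let $P\in\mathbb P^N$ have rank $r$ and border rank $s$, where*
$$s<r,\qquad r+s\le 2d+1 .$$
*Let $S$ be a set of $r$ points with $P\in\langle S\rangle$. Let $Z$ be any finite scheme with $\deg Z\le s$ and $P\in\langle Z\rangle$. Then:*

1. *There is exactly one line $\ell\subset\mathbb P^m$ with $\deg((S\cup Z)\cap\ell)\ge d+2$.*
2. *With $S_1=S\cap\ell$, $Z_1=Z\cap\ell$ and $S_2=S\setminus\ell$, we have*
$$S=S_1\sqcup S_2,\qquad Z=Z_1\sqcup S_2 .$$
*In particular, $S_2=(S\cap Z)\setminus S_1$.*
3. *The scheme $Z$ has degree $s$, and it is smoothable and non-reduced.*
4. *The line $\ell$ and the set $S_2$ depend only on $P$.*

The rational normal curves of degree $d$ in $\nu_d(\mathbb P^m)$ are the images of lines. So this is Theorem 1 of Ballico and Bernardi [BB1], with $C_d=\nu_d(\ell)$. They assume in addition that $\operatorname{char}K=0$ and that $Z$ is smoothable and non-reduced.

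### Previous work

The proof in [BB1] has three ingredients.

* **An interpolation theorem.** By Bernardi, Gimigliano and Idà [BGI, Lemma 34], a scheme of degree at most $2d+1$ that fails to impose independent conditions in degree $d$ meets some line in degree at least $d+2$. Lemma 1 of [BB1] shows that this applies to $S\cup Z$. Lemma 2 then computes $h^1(\mathcal I_{S\cup Z}(d))$ by residual exact sequences and induction on $m$.
* **Control of the part off the line.** Four separate computations with Grassmann's formula treat the extra points of $S$, the extra components of $Z$, the non-reduced structure of $Z$ at $S_2$, and the components of $Z$ that meet $\ell$ without lying in it.
* **Minimality of $Z$.** Three of these computations use that $P$ lies in the span of no proper subscheme of $Z$. This, and the equality $\deg Z=s$, rest on results about smoothable schemes from [BGI] and from Buczyński, Ginensky and Landsberg [BGL].

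The residual lemmas of the later paper [BB2] compare two schemes away from a hyperplane, and can be used to shorten the second ingredient. That is the shortest earlier route I know, and it still needs the first and third ingredients. The sequel [BB3] studies the uniqueness of the decomposition further.

### What is new

The contribution is the proof. The earlier arguments find a line containing *part* of $S\cup Z$ and must then deal with the rest. We work with the support of the difference of the two decompositions. The common part has cancelled there, and the *whole* support lies on a line.

The single lemma below replaces the first ingredient, including the theorem quoted from [BGI]. The second ingredient becomes the one-line identity $(*)$. The third is no longer an input: minimality of $Z$ follows from the splitting, by division with remainder in one variable. This is why the smoothability hypothesis can be dropped. Sections 2 and 3 contain the entire proof.

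Three ideas are borrowed.

* Extending a form to a functional on a polynomial ring is the viewpoint of Macaulay's inverse systems, used for tensor decomposition in [BCMT] and [BBM].
* The induction in the lemma is the one used for reduced Cayley–Bacharach sets by Bastianelli, Cortini and De Poi [BCD, Lemma 2.4], who extend a lemma of Lopez and Pirola. Functionals let it run unchanged for non-reduced schemes.
* Proving uniqueness by changing $S$ and $Z$ one at a time comes from [BB1].

## 2. Functionals and their supports

Let $R=K[x_1,\dots,x_m]$, and let $R_{\le d}$ be the space of polynomials of degree at most $d$. For a linear functional $\alpha:R\to K$ and $h\in R$, define the functional $h\alpha$ by $(h\alpha)(f)=\alpha(hf)$. Then
$$I(\alpha)=\{h\in R: h\alpha=0\}$$
is the largest ideal contained in $\ker\alpha$. The subscheme of $\mathbb A^m$ that it defines is the *support* of $\alpha$, written $\operatorname{Supp}\alpha$. It may be non-reduced. Thus $\operatorname{Supp}\alpha\subseteq Y$ if and only if $\alpha$ kills the ideal $I_Y$.

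All functionals below have finite support. Those supported in a finite set $S$ are the combinations $\sum_{p\in S}c_p\operatorname{ev}_p$ of evaluations, and the support of such a combination is $\{p:c_p\ne0\}$. We need two formal properties.

**(A)** *If $W=\operatorname{Supp}\alpha$, then $\operatorname{Supp}(h\alpha)$ is a subscheme of $W$ of degree $\deg W-\deg(W\cap\{h=0\})$.*

Indeed, $I(h\alpha)=\{f: fh\in I_W\}\supseteq I_W$. So $R/I(h\alpha)$ is isomorphic to the image of multiplication by $h$ on $R/I_W$. The cokernel of this map is $R/(I_W,h)$.

**(B)** *We have $\operatorname{Supp}(\alpha+\beta)\subseteq\operatorname{Supp}\alpha\cup\operatorname{Supp}\beta$, with equality if the two supports are disjoint.*

The inclusion is clear. If the supports are disjoint, choose $e\in I(\beta)$ with $1-e\in I(\alpha)$. Then $\alpha=e(\alpha+\beta)$ and $\beta=(1-e)(\alpha+\beta)$, so (A) gives the reverse inclusion.

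**Lemma.** *Let $d\ge0$. Suppose that $\lambda\ne0$ kills $R_{\le d}$ and that $W=\operatorname{Supp}\lambda$ has degree at most $2d+1$. Then $W$ is contained in a line, and $\deg W\ge d+2$.*

*Proof.* If $W$ lies on a line with coordinate $x$, then $R/I_W$ is spanned by $1,x,\dots,x^{\deg W-1}$. Since $\lambda$ does not kill all of these, $\deg W\ge d+2$.

We prove that $W$ lies on a line by induction on $d$. For $d=0$, it is a point. Let $d\ge1$, and suppose that no line contains $W$. Choose a line $\ell$ for which $k=\deg(W\cap\ell)$ is maximal. Then $k\ge2$, because $W$ has a subscheme of degree $2$ and every such scheme lies on a line. Since $W\not\subseteq\ell$, there is $h\in I_\ell\setminus I_W$ of degree one. The functional $h\lambda$ is nonzero and kills $R_{\le d-1}$. By (A), its support $W'\subseteq W$ satisfies
$$\deg W'\le 2d+1-k\le 2(d-1)+1 .$$
By induction, $W'$ lies on a line and $\deg W'\ge d+1$. Maximality of $k$ gives $k\ge d+1$. The first inequality above then gives $\deg W'\le d$, a contradiction. ∎

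## 3. Proof of the theorem

Choose an affine chart $\mathbb A^m\subset\mathbb P^m$ containing $S\cup Z$. Dehomogenization identifies the forms of degree $d$ with $R_{\le d}$. So $P$ is the class of a nonzero functional $F:R_{\le d}\to K$, and $\nu_d(p)$ is the class of evaluation at $p$.

For a finite scheme $Y\subset\mathbb A^m$, the condition $P\in\langle Y\rangle$ says that $F$ kills $I_Y\cap R_{\le d}$. In other words, $F$ factors through the image of $R_{\le d}$ in $R/I_Y$. A functional on this subspace extends to all of $R/I_Y$. Hence
$$P\in\langle Y\rangle\iff F\text{ extends to a functional on }R\text{ with support in }Y .$$
Choose extensions $\sigma$ and $\zeta$ of $F$ with supports in $S$ and $Z$ respectively. Since $r$ is the rank, $\operatorname{Supp}\sigma=S$. Put $Y=\operatorname{Supp}\zeta\subseteq Z$.

**Step 1: the splitting.** Since $\deg Y\le s<r$, the functional $\lambda=\zeta-\sigma$ is nonzero. It kills $R_{\le d}$. Its support $W$ lies in $S\cup Z$, so $\deg W\le 2d+1$. By the Lemma, $W$ lies on a line $\ell$ and $\deg W\ge d+2$. This gives the existence of the line in (1).

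Write $\sigma=\sigma_1+\sigma_2$, with supports $S_1=S\cap\ell$ and $S_2=S\setminus\ell$. Then
$$\zeta=(\lambda+\sigma_1)+\sigma_2. \tag{$*$}$$
The support $Y_1$ of $\zeta_1=\lambda+\sigma_1$ lies in $\ell$. So (B) gives $Y=Y_1\sqcup S_2$.

**Step 2: $Y=Z$.** Let $x$ be a coordinate on $\ell$, and regard $\zeta_1$ as a functional on $R/I_\ell=K[x]$. Let $g\in K[x]$ be the monic equation of $Y_1$, and put $b=\deg g$. For each monic $u\in K[x]$ of degree $b$, define
$$F_u(f)=\zeta_1\big(f|_\ell \bmod u\big)+\sigma_2(f),\qquad f\in R_{\le d},$$
where "mod $u$" denotes the remainder on division by $u$. Then $F_u$ depends polynomially on the coefficients of $u$, and $F_g=F$.

If $u$ has distinct roots, the remainder depends linearly on the values of $f$ at those roots. So $F_u$ is a combination of $b+|S_2|=\deg Y$ evaluations. Such $u$ are dense, so the border rank of $P$ is at most $\deg Y$. Therefore
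$$s\le\deg Y\le\deg Z\le s .$$
Thus $Z=Y=Y_1\sqcup S_2$ has degree $s$, and $Z_1=Y_1$. The family $\{u=0\}\sqcup S_2$ smooths $Z$, and $Z$ is non-reduced because $s<r$. This proves (2) and (3).

**Step 3: uniqueness.** Put $a=|S_1|$ and $t=|S_2|$, so that $r=a+t$ and $s=b+t$. The support of $\lambda=\zeta_1-\sigma_1$ lies in $S_1\cup Z_1$, so $a+b\ge d+2$. The hypotheses say that $a>b$ and $a+b+2t\le2d+1$. Hence
$$a\ge\frac{d+3}{2},\qquad t+1\le\frac{d+1}{2}.$$
Since $S\cup Z\subset\ell\sqcup S_2$, any line other than $\ell$ meets $S\cup Z$ in degree at most $t+1$. This completes (1).

As $t+1<a$, the line $\ell$ is determined by $S$ alone: it is the line containing the most points of $S$. It is also determined by $Z$ alone: it is the only line containing a non-reduced connected component of $Z$. Since $S_2=S\setminus\ell=Z\setminus\ell$, the pair $(\ell,S_2)$ is determined by either one of $S$ and $Z$. If $(S',Z')$ is another choice, then $(S,Z)$, $(S,Z')$ and $(S',Z')$ therefore all give the same $(\ell,S_2)$. This proves (4). ∎

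## 4. Complements

Nothing in this section is used in the proof above.

**Existence of $Z$.** In the theorem, as in [BB1], the scheme $Z$ is given. It is known that a point of border rank $s\le d+1$ always lies in the span of a scheme of degree $s$ [BGI, Proposition 11]. We recall the argument, since the Lemma supplies what it needs.

If $\deg Y=s\le d+1$, then in a chart containing $Y$ the map $R_{\le d}\to R/I_Y$ is onto. Otherwise a nonzero functional supported in $Y$ would kill $R_{\le d}$, contradicting the Lemma. So $\dim\langle Y\rangle=s-1$, and $Y\mapsto\langle Y\rangle$ is a morphism from the projective scheme $\operatorname{Hilb}^s(\mathbb P^m)$ to a Grassmannian. The union of these spans is therefore closed. It contains all points of rank at most $s$, hence all points of border rank $s$.

**The statement for polynomials** (compare [BB1, Corollaries 1 and 2]). In characteristic $0$, regard $F$ as a form of degree $d$, so that evaluations become $d$-th powers of linear forms. Restricting $\sigma=\sigma_1+\sigma_2$ to $R_{\le d}$ gives
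$$F=Q+M_1^d+\dots+M_t^d,\qquad 2t\le r+s-d-2,$$
where $Q$ is a form in two linear forms spanning $\ell$. The rank of $Q$ is $r-t$, since a shorter decomposition of $Q$ would shorten that of $F$.

The summands $Q$ and $M_i^d$ do not depend on $S$. Indeed, $\ell$ and $S_2$ do not. For $p\in S_2$, since $t\le d$, there is $f\in R_{\le d}$ vanishing on $\ell\cup(S_2\setminus\{p\})$ but not at $p$: take a product of $t$ suitable linear factors. The coefficient of $\operatorname{ev}_p$ in $\sigma_2$ is then $F(f)/f(p)$.

**Identifiability.** Step 1 also gives [BB1, Theorem 2], under a slightly weaker hypothesis.

**Corollary.** *Let $B\subset\mathbb P^m$ be a set of $\rho\le d$ points, with fewer than $(d+2)/2$ of them on any line. Suppose that $P\in\langle B\rangle$ and that $P$ is not in the span of a proper subset of $B$. Then $B$ is the only scheme of degree at most $\rho$ whose span contains $P$. The rank and border rank of $P$ both equal $\rho$.*

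*Proof.* Let $Z$ be such a scheme. Choose extensions $\sigma$ and $\zeta$ of $F$ with supports $B$ and $Y\subseteq Z$. If $\sigma\ne\zeta$, the argument of Step 1 gives a line $\ell$ and splittings $B=B_1\sqcup B_2$ and $Y=Y_1\sqcup B_2$, with $\operatorname{Supp}(\zeta-\sigma)\subseteq B_1\cup Y_1\subset\ell$. Then
$$d+2\le|B_1|+\deg Y_1\le2|B_1|,$$
contrary to the hypothesis. So $\sigma=\zeta$. Hence $B=Y\subseteq Z$, and $Z=B$ by degree. By the existence statement above, the border rank cannot be smaller than $\rho$, and the rank is at most $\rho$. ∎

## References

[BB1] E. Ballico, A. Bernardi, *Decomposition of homogeneous polynomials with low rank*, Math. Z. 271 (2012), 1141–1149. arXiv:1003.5157.

[BB2] E. Ballico, A. Bernardi, *Stratification of the fourth secant variety of Veronese varieties via the symmetric rank*, arXiv:1005.3465.

[BB3] E. Ballico, A. Bernardi, *Unique decomposition for a polynomial of low rank*, Ann. Polon. Math. 108 (2013), 219–224.

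[BBM] A. Bernardi, J. Brachat, B. Mourrain, *A comparison of different notions of ranks of symmetric tensors*, arXiv:1210.8169.

[BCD] F. Bastianelli, R. Cortini, P. De Poi, *The gonality theorem of Noether for hypersurfaces*, arXiv:1102.4550.

[BCMT] J. Brachat, P. Comon, B. Mourrain, E. Tsigaridas, *Symmetric tensor decomposition*, Linear Algebra Appl. 433 (2010), 1851–1872.

[BGI] A. Bernardi, A. Gimigliano, M. Idà, *Computing symmetric rank for symmetric tensors*, J. Symbolic Comput. 46 (2011). arXiv:0908.1651.

[BGL] J. Buczyński, A. Ginensky, J. M. Landsberg, *Determinantal equations for secant varieties and the Eisenbud–Koh–Stillman conjecture*, arXiv:1007.0192.
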